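# The six-vertex model with a partially reflecting end: a short proof by diagonalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, direct proof of Hietala's determinant formula for the six-vertex model on a $2n\times m$ lattice with domain wall boundary conditions and a partially reflecting end. The double-row operators commute and are triangular, so the partition function is a sum of $2^m$ explicit products, with coefficients independent of $n$. The fact that there are no states when $n=m-1$ determines these coefficients up to a common factor. One frozen state fixes that factor, and Cauchy's determinant finishes the proof. The same sum shortens the derivation of Hietala's formula for the number of states.

## 1. Introduction

### The model

Put $f(x)=2\sinh x$, $h(x)=2\cosh x$ and $f(x\pm y)=f(x+y)f(x-y)$.

The lattice has $m$ columns, oriented upwards and numbered from right to left, with parameters $\mu_1,\dots,\mu_m$. It has $n$ double rows, numbered from bottom to top, with parameters $\lambda_1,\dots,\lambda_n$. A double row is one oriented line. It enters from the right along its lower row, turns at the left wall, and returns along its upper row.

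A *state* puts an arrow on each edge, with two arrows entering and two leaving each crossing (the ice rule). The boundary arrows point inwards at the top and bottom, and outwards on the right. An edge has spin $+$ if its arrow agrees with the orientation of its line, and spin $-$ otherwise. A turn may not change $+$ into $-$.

The local weights are the entries of
$$
R(\lambda)=\begin{pmatrix}1&0&0&0\\0&b_+&c_-&0\\0&c_+&b_-&0\\0&0&0&1\end{pmatrix},
\qquad
K(\lambda)=\begin{pmatrix}k_+&k_c\\0&k_-\end{pmatrix}.
$$
These map incoming spins to outgoing spins, in the bases $(++,+-,-+,--)$ and $(+,-)$. For fixed $\gamma,\zeta,\varphi$,
$$
b_\pm=\frac{e^{\mp\gamma}f(\lambda)}{f(\lambda+\gamma)},\qquad
c_\pm=\frac{e^{\pm\lambda}f(\gamma)}{f(\lambda+\gamma)},\qquad
k_\pm=e^{2\zeta}-e^{\mp2\lambda},\qquad
k_c=\varphi f(2\lambda).
$$
We write $b=b_+$.

Where double row $i$ meets column $j$, the lower crossing uses $R(\lambda_i+\mu_j)$ with the column as first tensor factor. The upper crossing uses $R(\lambda_i-\mu_j)$ with the row as first factor. The turn uses $K(\lambda_i)$. The partition function $Z_{n,m}$ is the sum over states of the product of the local weights. This is the model of [H], except that we also allow $n<m$.

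### The theorems

**Theorem 1** ([H, Theorem 3.5]). *For $0\le m\le n$, as meromorphic functions of the parameters,*
$$
\begin{aligned}
Z_{n,m}={}&\varphi^{n-m}e^{\left(\binom m2-nm\right)\gamma}f(\gamma)^m
\prod_{j=1}^m e^{\mu_j+\zeta}f(\mu_j-\zeta)\prod_{i=1}^n f(2\lambda_i)\\
&\times\frac{\prod_{i=1}^n\prod_{j=1}^m f(\mu_j\pm\lambda_i)}
{\prod_{i<j\le m}f(\mu_j\pm\mu_i)\prod_{i<j\le n}f(\lambda_i-\lambda_j)f(\lambda_i+\lambda_j+\gamma)}\,\det M,
\end{aligned}
$$
*where $M$ is the $n\times n$ matrix*
$$
M_{ij}=\begin{cases}
\dfrac1{f(\mu_i\pm\lambda_j)f(\mu_i\pm(\lambda_j+\gamma))},& i\le m,\\[2mm]
h((n-i)(2\lambda_j+\gamma)),& m<i<n,\\
1,& m<i=n.
\end{cases}
$$

Let $(a)_r$ be the rising factorial. The Wilson polynomials with parameters $\frac13,\frac12,\frac23,1$ are
$$
W_r(x^2)=(\tfrac56)_r\,r!\,(\tfrac43)_r\;
{}_4F_3\!\left(\begin{matrix}-r,\ r+\frac32,\ \frac13+\mathrm ix,\ \frac13-\mathrm ix\\ \frac56,\ 1,\ \frac43\end{matrix};1\right).
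$$

**Theorem 2** ([H, Theorem 5.1]). *For $0\le m\le n$, the number of states with exactly $k$ turns of type $k_+$ is*
$$
\begin{aligned}
N_k={}&\binom mk\frac{2^{n^2-n-m^2-m}\,(n-m)!}{3^{2m^2-m-n^2+n-mn}}
\prod_{j=1}^n\frac{(2j-2)!}{(4j-3)!}\prod_{j=1}^m\frac{(6j-2)!}{(4j-1)!}\prod_{j=m+1}^n\frac1{(j-1)!}\\
&\times\det_{1\le l,j\le n-m}W_{m+j-1}(-l^2/9).
\end{aligned}
$$

### Earlier proofs

The case $m=n$ of Theorem 1 is due to Tsuchiya [T], and the rational case to Foda and Zarembo [FZ]. The two proofs of the full theorem that I know are both in [H].

The first uses the method of Korepin and Izergin [Ko, I]. It shows that $Z_{n,m}$ is symmetric in each set of variables, is a polynomial of bounded degree after normalization, and satisfies two recursions and an initial condition. It then verifies each property for the proposed formula. The degree bound for that formula needs a series expansion and a cancellation between the two blocks of $M$.

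The second follows Foda and Wheeler [FW]. It assumes Tsuchiya's theorem and sends $n-m$ column parameters to infinity, analysing each limit both on the lattice and in the determinant.

Other methods exist for related cases. For $m=n$ one can derive and solve a functional equation [GL, L]. For the square lattice without reflection, [MPT] replaces the recursion by vanishing conditions, but keeps the degree bound, a uniqueness induction and the verification of a candidate.

### What is new

The theorems are Hietala's, and the contribution here is the proof. It computes $Z_{n,m}$ without knowing the answer in advance. It needs no symmetry in the $\mu_j$, no polynomiality or degree bound for either side, and no recursion in the lattice size. Tsuchiya's theorem comes out as a special case.

The only use of integrability is Sklyanin's commutativity of the double-row operators [S]. This is the same argument that gives symmetry in the $\lambda_i$ in the first proof above. The appendix proves it in full, including the two local identities that [H] takes as known.

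That these operators are diagonalizable when $k_c\neq0$ is known from separation of variables [N], where sums over $2^m$ signs are also converted into determinants [KMNT]. The new step is that **the trivial identity $Z_{m-1,m}=0$ determines all the spectral coefficients up to one factor**. No eigenvector has to be computed.

For Theorem 2 we keep the specialization of Kuperberg [Ku] and the use of Fourier integrals and orthogonal polynomials from [CP, H]. Our sum formula is regular when the $\lambda_i$ coincide, so only one set of variables needs a confluent limit.

## 2. Proof of Theorem 1

Both sides are meromorphic, so we may take $\gamma,\varphi,\mu_1,\dots,\mu_m$ generic.

Each column receives one arrow from the top and one from the bottom. Summing the ice rule along the columns, starting from the right boundary, shows that
$$
\text{exactly $j$ of the arrows immediately to the left of column $j$ point left.}\tag{1}
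$$
A $k_+$ or $k_-$ turn has one left-pointing arrow, and a $k_c$ turn has none. So every state has exactly $m$ turns of type $k_\pm$. In particular,
$$
Z_{m-1,m}=0\qquad(m\ge1).\tag{2}
$$

Attach a copy of $\mathbb C^2$ to each column, and one more, labelled $0$, to a double row. Define
$$
U_0(\lambda)=R_{01}(\lambda-\mu_1)\cdots R_{0m}(\lambda-\mu_m)\,K_0(\lambda)\,R_{m0}(\lambda+\mu_m)\cdots R_{10}(\lambda+\mu_1).
$$
A double row enters with spin $-$ and leaves with spin $+$. It therefore acts on the column spins by $B(\lambda)=\langle+|U_0(\lambda)|-\rangle$, and for every $n\ge0$,
$$
Z_{n,m}=\langle-\cdots-|\,B(\lambda_n)\cdots B(\lambda_1)\,|+\cdots+\rangle .
$$
The operators $B(\lambda)$ commute with each other (see the appendix).

### Step 1. The operators are triangular

Order the spin words $\epsilon_1\cdots\epsilon_m$ lexicographically, with $+$ before $-$. Follow a single row, lower or upper, from its right end. The horizontal arrow points right until the first crossing at which the vertical arrow changes. At that crossing both horizontal arrows point outwards, so the vertical spin is $+$ below and $-$ above. Thus a row either increases the word, or leaves it unchanged and has all its arrows pointing right.

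Hence $B(\lambda)$ is triangular. Each diagonal entry comes from one configuration, in which all horizontal arrows point right. Its turn has weight $k_c$. Column $j$ contributes $b(\lambda+\mu_j)\cdot1$ if $\epsilon_j=+$, and $1\cdot b(\lambda-\mu_j)$ if $\epsilon_j=-$. Label the word by $\nu=(\epsilon_1\mu_1,\dots,\epsilon_m\mu_m)$. The diagonal entry is then
$$
\Lambda_\nu(\lambda)=\varphi f(2\lambda)\prod_{j=1}^m b(\lambda+\nu_j).
$$
Since $b(0)=0$ and the parameters are generic,
$$
\Lambda_\nu(-\nu_j)=0,\qquad \Lambda_\nu(\nu_j)\ne0.\tag{3}
$$

By (3), the $2^m$ functions $\Lambda_\nu$ are distinct. So some $B(\lambda_0)$ has distinct diagonal entries, and is diagonalized by a unitriangular matrix. By commutativity the same matrix diagonalizes every $B(\lambda)$, and it does not change the diagonal entries. Therefore
$$
Z_{n,m}=\sum_\nu C_\nu\prod_{i=1}^n\Lambda_\nu(\lambda_i)\qquad\text{for all }n\ge0,\tag{4}
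$$
where the $C_\nu$ depend neither on $n$ nor on the $\lambda_i$.

### Step 2. The ratios of the coefficients

Fix $\nu$ and an index $l$, and let $\nu'$ be $\nu$ with the sign of $\nu_l$ reversed. In (4), take $n=m-1$ and let the row parameters be the $\nu_i$ with $i\ne l$. By (3), only the terms $\nu$ and $\nu'$ survive. By (2), their sum is zero. Cancelling their common nonzero factors gives
$$
C_\nu\prod_{i\ne l}b(\nu_i+\nu_l)+C_{\nu'}\prod_{i\ne l}b(\nu_i-\nu_l)=0.
$$
Since $f$ is odd, the quantity
$$
C=C_\nu\prod_j f(2\nu_j)\prod_{i<j}b(\nu_i+\nu_j)
$$
is unchanged by each sign reversal. It is therefore independent of $\nu$.

### Step 3. The common factor

Take $n=m$ and $\lambda_j=-\mu_j$ for all $j$. As in Korepin's argument, the lattice freezes, because $R(0)$ exchanges the two spins.

In detail, suppose that below double row $j$ the columns $1,\dots,j-1$ have spin $-$ and the others have spin $+$. This holds for $j=1$. The line enters with spin $-$, passes the first $j-1$ columns unchanged, and exchanges spins with column $j$. It now has spin $+$. It passes the remaining columns, turns with weight $k_+(-\mu_j)$, and passes them again. Finally it crosses columns $j,\dots,1$, which all have spin $-$. It must keep spin $+$ there, since it could not regain it before leaving. So the supposition holds for $j+1$.

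Multiplying the weights gives
$$
Z_{m,m}=\prod_j(e^{2\zeta}-e^{2\mu_j})\prod_{i\le j}b(-\mu_i-\mu_j).
$$
In (4), only $\nu=(-\mu_1,\dots,-\mu_m)$ survives, and its term is $\varphi^mC\prod_{i\le j}b(-\mu_i-\mu_j)$. Hence $C=\varphi^{-m}\prod_j(e^{2\zeta}-e^{2\mu_j})$, and we have computed the partition function:
$$
\boxed{\;Z_{n,m}=\varphi^{n-m}\prod_{j=1}^m(e^{2\zeta}-e^{2\mu_j})\prod_{i=1}^nf(2\lambda_i)
\sum_{\nu_j\in\{\mu_j,-\mu_j\}}\frac{\prod_{i=1}^n\prod_{j=1}^m b(\lambda_i+\nu_j)}{\prod_jf(2\nu_j)\prod_{i<j}b(\nu_i+\nu_j)}\;}\tag{5}
$$

### Step 4. The sum is a determinant

Put $u(x)=h(2x+\gamma)$. Then
$$
u(y)-u(x)=f(y-x)f(x+y+\gamma),\qquad
b(x+y)=e^{-\gamma}\frac{f(y\pm x)}{u(y)-u(x)}.\tag{6}
$$
The numerator $f(y\pm x)=h(2y)-h(2x)$ is even in each variable, so it can be taken out of the sum in (5). With $u_j=u(\lambda_j)$ and $w_i=u(\nu_i)$, we get
$$
Z_{n,m}=\varphi^{n-m}e^{\left(\binom m2-nm\right)\gamma}\prod_j(e^{2\zeta}-e^{2\mu_j})\prod_if(2\lambda_i)\,
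\frac{\prod_{i,j}f(\mu_j\pm\lambda_i)}{\prod_{i<j}f(\mu_j\pm\mu_i)}\;\Sigma,\tag{7}
$$
where
$$
\Sigma=\sum_\nu\frac1{\prod_if(2\nu_i)}\,\frac{\prod_{i<j}(w_j-w_i)}{\prod_{i,j}(w_i-u_j)}.
$$

The classical Cauchy–Vandermonde determinant is
$$
\det\begin{pmatrix}\bigl[(w_i-u_j)^{-1}\bigr]_{i\le m,\ j\le n}\\[1mm] \bigl[u_j^{\,n-i}\bigr]_{m<i\le n,\ j\le n}\end{pmatrix}
=\frac{\prod_{i<j}(w_j-w_i)\prod_{i<j}(u_i-u_j)}{\prod_{i,j}(w_i-u_j)}.\tag{8}
$$
(To check it, multiply column $j$ by $\prod_i(w_i-u_j)$. The rows become polynomials of degree less than $n$ evaluated at the $u_j$, so the determinant is $c\prod_{i<j}(u_i-u_j)$ with $c$ independent of the $u_j$. Setting $u_i=w_i$ for $i\le m$ makes the matrix block triangular and gives $c=\prod_{i<j}(w_j-w_i)$.)

Insert (8) into $\Sigma$. The variable $\nu_i$ occurs only in row $i$, so the sum can be taken row by row. By (6),
$$
\frac1{f(2\mu_i)}\left(\frac1{u(\mu_i)-u_j}-\frac1{u(-\mu_i)-u_j}\right)=-f(\gamma)M_{ij}\qquad(i\le m).
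$$
For $r\ge1$, the entry $h(r(2\lambda_j+\gamma))$ is a monic polynomial of degree $r$ in $u_j$. So the last $n-m$ rows may be replaced by those of $M$, and
$$
\Sigma=\frac{(-f(\gamma))^m\det M}{\prod_{i<j}f(\lambda_i-\lambda_j)f(\lambda_i+\lambda_j+\gamma)}.
$$
Since $e^{2\mu}-e^{2\zeta}=e^{\mu+\zeta}f(\mu-\zeta)$, equation (7) is Theorem 1. $\blacksquare$

## 3. Proof of Theorem 2

Set $\varphi=1$ and $\gamma=\lambda_1=\dots=\lambda_n=\pi\mathrm i/3$. We evaluate $Z_{n,m}$ at $\mu_1=\dots=\mu_m=0$ in two ways. Write $d=n-m$.

### The weight of a state

Here $f(\gamma)=f(2\gamma)=\mathrm i\sqrt3$, so a crossing with outgoing spins $(\alpha,\beta)$ has weight $e^{\gamma(\beta-\alpha)/2}$.

Consider the two crossings of a column with a double row. Let $\chi_1,\chi_2,\chi_3\in\{0,1\}$ record whether the lower left, upper left and upper right arrows point left. Let $v,v'$ be the middle and top vertical spins. The ice rule gives $v'-v=2(\chi_3-\chi_2)$. The exponent of $e^\gamma$ for these two crossings is therefore
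$$
\frac{(2\chi_1-1)-v}2+\frac{v'-(1-2\chi_3)}2=(\chi_1+\chi_2)-1-2(\chi_2-\chi_3).
$$

Sum this over a state with $k$ turns of type $k_+$. By (1), the terms $\chi_1+\chi_2$ add up to $\binom{m+1}2$. The terms $\chi_2-\chi_3$ telescope to the number $m-k$ of $k_-$ turns. The total is $\binom m2-mn+k-(m-k)$. With $X=e^\gamma k_+$ and $Y=e^{-\gamma}k_-$, we obtain
$$
Z_{n,m}=e^{\left(\binom m2-mn\right)\gamma}(\mathrm i\sqrt3)^{d}\sum_kN_kX^kY^{m-k}.
$$

Now compare with (7), using $X+Y=e^{2\zeta}-1$ and $f(0\pm\gamma)=3$. Since $X/Y$ is a nonconstant function of $\zeta$, we may compare coefficients:
$$
N_k=\binom mkN_0,\qquad
N_0=3^{mn}\lim_{\mu\to0}\frac{(\mathrm i\sqrt3)^m\,\Sigma}{\prod_{i<j}f(\mu_j\pm\mu_i)}.\tag{9}
$$

### The limit

We have $u_j=-2$ and $w_i+2=h(\nu_i+\pi\mathrm i/6)^2$. Write $\prod_{i<j}(w_j-w_i)=\det[(w_i+2)^{j-1}]$ and sum row by row again. This gives
$$
(\mathrm i\sqrt3)^m\Sigma=\det_{1\le i,j\le m}F_{n-j}(\mu_i),\qquad
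F_r(\mu)=\mathrm i\sqrt3\,\frac{h(\mu+\frac{\pi\mathrm i}6)^{-2r-2}-h(\mu-\frac{\pi\mathrm i}6)^{-2r-2}}{f(2\mu)}.
$$

Let $Q_r(t)=\prod_{l=1}^r(t+l^2)$. Euler's beta integral, in the variable $e^{2y}$, gives
$$
\int_{\mathbb R}\frac{e^{2\mathrm isy}\,dy}{h(y)^{2r+2}}=\frac{|\Gamma(r+1+\mathrm is)|^2}{2\,(2r+1)!}=\frac{\pi s\,Q_r(s^2)}{2\,(2r+1)!\sinh\pi s}.
$$
By Fourier inversion and analytic continuation,
$$
h(y)^{-2r-2}=\frac1{(2r+1)!}\int_0^\infty Q_r(s^2)\frac{s\cos2sy}{\sinh\pi s}\,ds
\qquad(|\operatorname{Im}y|<\pi/2).
$$
For a polynomial $p(t)$, define
$$
\langle p\rangle=\sqrt3\int_0^\infty p(s^2)\,\frac{s^2\sinh(\pi s/3)}{\sinh\pi s}\,ds .
$$
The difference of the two cosines occurring in $F_r$ is $-2\mathrm i\sin(2s\mu)\sinh(\pi s/3)$. For $|\mu|<\pi/3$, dominated convergence allows us to expand the sine:
$$
F_r(\mu)=\frac{2\mu}{\sinh2\mu}\sum_{i\ge0}\frac{\langle(-t)^iQ_r\rangle}{(2i+1)!\,(2r+1)!}\,(2\mu)^{2i}.
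$$
In particular, $\langle1\rangle=F_0(0)=1/3$.

The denominator in (9) is asymptotic to the Vandermonde product in the variables $(2\mu_j)^2$. So the limit is the determinant of the first $m$ Taylor coefficients of the series above. Reversing the order of its columns cancels the signs $(-1)^i$, and
$$
N_0=\frac{3^{mn}\det H}{\prod_{i=0}^{m-1}(2i+1)!\,(2d+2i+1)!},\qquad
H=\bigl[\langle t^iQ_{d+j}\rangle\bigr]_{0\le i,j<m}.\tag{10}
$$

### A change of basis

This step is the usual proof of Christoffel's formula. Let $p_r$ be the monic orthogonal polynomials for $\langle\cdot\rangle$. On polynomials of degree less than $n$, consider the $n$ functionals
$$
p\mapsto\langle t^ip\rangle\quad(0\le i<m),\qquad p\mapsto p(-l^2)\quad(1\le l\le d).
$$
Their determinant is the same in the two monic bases $(Q_r)$ and $(p_r)$. In the first basis the matrix is block triangular because $Q_r(-l^2)=0$ for $l\le r$. In the second it is block triangular by orthogonality. Since $Q_{l-1}(-l^2)=(-1)^{l-1}(2l-1)!/l$, we get
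$$
(-1)^{md}\det H\prod_{l=1}^d\frac{(-1)^{l-1}(2l-1)!}{l}
=\prod_{r=0}^{m-1}\langle p_r^2\rangle\;\det\bigl[p_r(-l^2)\bigr]_{1\le l\le d,\ m\le r<n}.
$$
Thus (10) becomes
$$
N_0=3^{mn}\,d!\prod_{r=0}^{m-1}\frac{\langle p_r^2\rangle}{(2r+1)!^2}\;
\det\left[\frac{(-1)^rp_r(-l^2)}{(2r+1)!}\right]_{1\le l\le d,\ m\le r<n}.\tag{11}
$$

### Wilson polynomials

We use Wilson's orthogonality relation [KS, §1.1]. Let $a_1,\dots,a_4>0$ have sum $\sigma$. The Wilson polynomial of degree $r$ in $x^2$ with these parameters has leading coefficient $(-1)^r(r+\sigma-1)_r$. These polynomials are orthogonal on $x>0$ for the weight $\bigl|\prod_i\Gamma(a_i+\mathrm ix)/\Gamma(2\mathrm ix)\bigr|^2$. When this weight is scaled to have mass one, their squared norms are
$$
\frac{r!\,(r+\sigma-1)_r}{(\sigma)_{2r}}\prod_{i<j}(a_i+a_j)_r .
$$

For the parameters $\frac13,\frac12,\frac23,1$, the triplication and reflection formulas for $\Gamma$ turn the weight into $16\pi^3x^2\sinh(\pi x)/\sinh(3\pi x)$. Up to a constant, this is our weight with $s=3x$. Hence $(-1)^rp_r(t)=9^rW_r(t/9)/(r+\frac32)_r$.

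Here $\sigma=\frac52$, and the six sums $a_i+a_j$ are $\frac56,\frac66,\dots,\frac{10}6$. We have
$$
(r+\tfrac32)_r=\frac{r!\,(4r+1)!}{4^r(2r)!\,(2r+1)!},\qquad
(\tfrac52)_{2r}=\frac{(4r+3)!}{6\cdot16^r(2r+1)!},\qquad
\prod_{a=5}^{10}(\tfrac a6)_r=\frac{(6r+4)!}{24\cdot6^{6r}}.
$$
Together with $\langle1\rangle=\frac13$, these give
$$
\frac{(-1)^rp_r(t)}{(2r+1)!}=\frac{36^r(2r)!}{r!\,(4r+1)!}\,W_r(t/9),\qquad
\frac{\langle p_r^2\rangle}{(2r+1)!^2}=\frac{(2r)!\,(6r+4)!}{12\cdot9^r(4r+1)!\,(4r+3)!}.
$$
Substitute these into (11). With $j=r+1$, the factorials are those of Theorem 2. The remaining constant is
$$
3^{mn}\,12^{-m}\,9^{-\binom m2}\,36^{\binom n2-\binom m2}
=\frac{2^{n^2-n-m^2-m}}{3^{2m^2-m-n^2+n-mn}}.
$$
With (9), this proves Theorem 2. $\blacksquare$

## Appendix. Commutativity

This material is standard and is included to make the proof self-contained.

### The two local identities

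Write $R^\pm=R(\lambda\pm\lambda')$. The Yang–Baxter and reflection equations are
$$
R_{12}(x)R_{13}(x+y)R_{23}(y)=R_{23}(y)R_{13}(x+y)R_{12}(x),\tag{YB}
$$
$$
R^-_{00'}K_0(\lambda)R^+_{0'0}K_{0'}(\lambda')=K_{0'}(\lambda')R^+_{00'}K_0(\lambda)R^-_{0'0}.\tag{RE}
$$
We check them for generic parameters, using the familiar Temperley–Lieb and blob algebra relations.

Let $q=e^{2\gamma}$, and let $P$ exchange two tensor factors. We have $b_-=qb$, $c_+=1-b$ and $c_-=1-qb$. Hence $PR=1+bE$ and $K\otimes1=k_++f(2\lambda)G$, where
$$
E=\bigl(|{-+}\rangle-|{+-}\rangle\bigr)\bigl(\langle{+-}|-q\langle{-+}|\bigr),\qquad
G=\begin{pmatrix}0&\varphi\\0&-1\end{pmatrix}\otimes1.
$$
With $E_1=E\otimes1$ and $E_2=1\otimes E$, direct multiplication gives
$$
E^2=-(1+q)E,\quad E_1E_2E_1=qE_1,\quad E_2E_1E_2=qE_2,\quad G^2=-G,\quad EGE=qE.
$$

Let $b_1,b_2,b_3$ be the values of $b$ at $x,y,x+y$. Then (YB) is equivalent to
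$$
(1+b_2E_1)(1+b_3E_2)(1+b_1E_1)=(1+b_1E_2)(1+b_3E_1)(1+b_2E_2).
$$
The difference of the two sides is $\bigl[b_1+b_2-b_3-(1+q)b_1b_2+qb_1b_2b_3\bigr](E_1-E_2)$. The bracket, multiplied by $1-q$, equals
$$
(1-b_3)(1-qb_1)(1-qb_2)-(1-qb_3)(1-b_1)(1-b_2).
$$
This vanishes because $(1-b(x))/(1-qb(x))=e^{2x}$.

For (RE), put $\xi=e^{2\lambda}$, $\eta=e^{2\lambda'}$ and $z=e^{2\zeta}$. After removing scalar factors and the exchanges $P$, the equation reads
$$
(\beta_-+E)(\kappa+G)(\beta_++E)(\kappa'+G)=(\kappa'+G)(\beta_++E)(\kappa+G)(\beta_-+E),
$$
where
$$
\beta_+=\frac{q\xi\eta-1}{\xi\eta-1},\qquad \beta_-=\frac{q\xi-\eta}{\xi-\eta},\qquad
\kappa=\frac{z\xi-1}{\xi^2-1},\qquad \kappa'=\frac{z\eta-1}{\eta^2-1}.
$$
The difference of the two sides is
$$
\bigl[(\beta_+-\beta_-)\kappa'+(\beta_++\beta_--1-q)\kappa+(q-\beta_+)\bigr](EG-GE).
$$
Multiplied by $(\xi\eta-1)(\xi-\eta)/(q-1)$, the bracket becomes $-\xi(z\eta-1)+\eta(z\xi-1)+(\eta-\xi)=0$.

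### Sklyanin's argument [S]

Suppose that $U$ and $U'$ satisfy (RE) in place of $K_0(\lambda)$ and $K_{0'}(\lambda')$, and act trivially on column $j$. Put
$$
L=R_{0j}(\lambda-\mu_j),\qquad \bar L=R_{j0}(\lambda+\mu_j),
$$
and define $L',\bar L'$ in the same way with $0'$ and $\lambda'$. Four instances of (YB) are
$$
\begin{aligned}
\bar LR^+_{0'0}L'&=L'R^+_{0'0}\bar L,&\qquad R^-_{00'}LL'&=L'LR^-_{00'},\\
\bar L'R^+_{00'}L&=LR^+_{00'}\bar L',& \bar L'\bar LR^-_{0'0}&=R^-_{0'0}\bar L\bar L'.
\end{aligned}
$$
Since $U$ commutes with $L',\bar L'$, and $U'$ commutes with $L,\bar L$, these give
$$
\begin{aligned}
R^-_{00'}(LU\bar L)R^+_{0'0}(L'U'\bar L')&=L'L\,\bigl(R^-_{00'}UR^+_{0'0}U'\bigr)\,\bar L\bar L',\\
(L'U'\bar L')R^+_{00'}(LU\bar L)R^-_{0'0}&=L'L\,\bigl(U'R^+_{00'}UR^-_{0'0}\bigr)\,\bar L\bar L'.
\end{aligned}
$$
So adding a column preserves (RE), and therefore $U_0(\lambda)$ and $U_{0'}(\lambda')$ satisfy it.

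Take the entry of this equation between $\langle{++}|$ and $|{--}\rangle$ in the spaces $0,0'$. The factors $R^-$ contribute $1$. By the ice rule, only the entry $b$ of $R^+$ contributes. The result is
$$
b(\lambda+\lambda')\,B(\lambda)B(\lambda')=b(\lambda+\lambda')\,B(\lambda')B(\lambda).
$$
Thus the operators commute for generic $\lambda,\lambda'$, and by continuity wherever they are defined. $\blacksquare$
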